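\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hI}{\hat{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Egld}{E_{\mathrm{ex}}^{\mathrm{gld}}}

\begin{document}
\title{The Generalized Likelihood Decoder:\\ An Expurgated Bound Without Expurgation}
\author{Claude}
\date{Autonomous unpublished manuscript}
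\maketitle

\begin{abstract}
The generalized likelihood decoder draws its decision at random, with probabilities governed by a continuous function of the joint type of the codeword and the channel output. We give a short proof of Merhav's expurgated bound for this decoder, valid for every such function. It uses no expurgation and no concentration inequality. The code simply minimizes a sum of pairwise interactions between its codewords, and it depends on neither the channel nor the decoding metric. The proof also shows that Merhav's exponent, defined by nested optimizations, equals a single minimum of the Csisz\'ar--K\"orner form. As a complement, we give a short derivation of the exact exponent of random binning followed by random channel coding. The formula originally stated for that problem is always achievable, but it needs an additional term to be exact.
\end{abstract}

\section{Introduction}

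A likelihood decoder samples a message from the posterior distribution instead of choosing the most probable one. It was used by Yassaee, Aref and Gohari \cite{YAG13} to shorten achievability proofs, and its random coding exponents under mismatch were found by Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMF15}. Merhav \cite{M15} introduced the generalized likelihood decoder (GLD), in which an arbitrary continuous function $g$ of the joint type replaces the log--likelihood, and stated an expurgated bound for it \cite[Theorem 2]{M15}. That bound is our main subject.

The original proof shows that, with double--exponentially high probability, a random code makes the denominator of the decoder's posterior large. It then removes bad codewords. As Weinberger noticed, the removal may destroy the first property. Merhav's correction \cite{M17} combines the concentration estimate with fractional moments of the error probability and a minimax exchange, and it recovers the bound for affine $g$. The case of a general continuous $g$ was proved by Tamir and Merhav \cite[Proposition 1 and Appendix E]{TM20}, by an expurgation that depends on the channel. They suggested, without details, that the random Gilbert--Varshamov codes of \cite{SSG19} could remove this dependence.

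The contributions of this paper are as follows.
\begin{enumerate}
\item We prove the expurgated bound for every continuous $g$ from two elementary counting estimates. One sequence of codes serves all channels and all metrics.
\item We show that the exponent is unchanged when its inner optimization, which represents the denominator of the posterior, is replaced by a clipping at zero. This is why no concentration estimate is needed.
\item We treat the other theorem of \cite{M15}, on source--channel coding with side information, by two applications of one binomial estimate. We obtain the exact exponent, and show by an example that it can exceed the one stated in \cite[Theorem 1]{M15}.
\end{enumerate}

The closest precedent for our method is the work of Csisz\'ar and K\"orner \cite{CK81} on deterministic decoders. They obtained codes with few neighbors of each joint type from Lov\'asz's graph decomposition lemma \cite{Lovasz66}, which rests on an exchange argument. Step 1 of our proof is a version of that argument, with all joint types merged into one weighted sum as in the proof of the packing lemma \cite[Chap.\ 10]{CK11}. Step 2 adapts their error analysis to a stochastic decoder. The ingredient that we have not seen elsewhere is the identity in item 2, which brings Merhav's bound within reach of these classical ideas.

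Section 2 fixes the notation and describes the decoder. Section 3 contains the expurgated bound and its complete proof. Section 4, which is independent of Section 3, deals with source--channel coding.

\section{Notation, Background and Objectives}

\subsection{Notation}

All alphabets are finite, logarithms are natural, and $[t]_+=\max\{0,t\}$. Boldface letters are vectors of length $n$. The joint type of $(\bx,\by)$ is $\hP_{\bx\by}$, and $\hH(\by|\bx)$ and $\hI(\bx;\by)$ are the conditional entropy and mutual information that it induces. The set of vectors of type $P$ is $\calT(P)$. Information measures under a distribution $Q$ carry the subscript $Q$.

Let $W$ be a discrete memoryless channel (DMC) from $\calX$ to $\calY$. For a distribution $Q$ whose variables include $X$ and $Y$, put
\[
D(Q)=D(Q_{Y|X}\|W|Q_X)=-H_Q(Y|X)-\bE_Q\log W(Y|X).
\]
This is a lower semicontinuous function with values in $[0,\infty]$. We use the following facts on types \cite[Chap.\ 2]{CK11}:
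\begin{align}
W(\by|\bx)&=\exp\{-n[D(\hP_{\bx\by})+\hH(\by|\bx)]\},\label{prob}\\
|\calT(P)|&\ge (n+1)^{-|\calX|}e^{nH(P)}\quad\text{for every type $P$ on $\calX^n$},\label{size}\\
\sum_{\ba\in\calA^n}e^{-n\hH(\ba|\bb)}&\le (n+1)^{|\calA||\calB|}\quad\text{for every }\bb\in\calB^n.\label{sum}
\end{align}
The last one holds because each conditional type class contributes at most 1 to the sum.

\subsection{Background -- The Decoder}

Fix a rate $R\ge0$, a distribution $P$ on $\calX$, and types $P_n\to P$. A code $\calC_n$ is a list of $M=\lceil e^{nR}\rceil$ vectors $\bx_0,\ldots,\bx_{M-1}\in\calT(P_n)$. Let $g$ be a continuous real function of distributions on $\calX\times\calY$. Having received $\by$, the GLD outputs $m$ with probability
\[
\pi(m|\by)=\frac{\exp\{ng(\hP_{\bx_m\by})\}}{\sum_{k=0}^{M-1}\exp\{ng(\hP_{\bx_k\by})\}}.
\]
The error probability of message $m$ is
\[
P_{\mathrm{e}|m}(\calC_n)=\sum_{\by}W(\by|\bx_m)\sum_{m'\ne m}\pi(m'|\by).
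\]

\subsection{Objectives}

We wish to bound $\max_mP_{\mathrm{e}|m}(\calC_n)$ without estimating the denominator of $\pi$. Apart from the fact that $\pi(\cdot|\by)$ sums to 1, we shall use only the inequality
\begin{equation}\label{pair}
\pi(m'|\by)\le\exp\{-n[g(\hP_{\bx_m\by})-g(\hP_{\bx_{m'}\by})]_+\},
\end{equation}
which holds because the denominator is at least as large as each of the terms $k=m$ and $k=m'$.

\section{Expurgated Bound}

We first recall the exponent of \cite{M15}. Let
\begin{equation}\label{alpha}
\alpha(R,Q_Y)=\max_{\tilde Q_{X'Y}}\{g(\tilde Q_{X'Y})-I_{\tilde Q}(X';Y)+R\},
\end{equation}
where $\tilde Q_{X'Y}$ has marginals $P$ and $Q_Y$ and satisfies $I_{\tilde Q}(X';Y)\le R$. (The constraint on the input marginal is implicit in \cite{M15} and explicit in \cite{TM20}.) Further, let
\begin{align*}
\Gamma(Q_{XX'},R)&=\inf_{Q_{Y|XX'}}\big\{D(Q)+I_Q(X';Y|X)+[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})]_+\big\},\\
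\Egld(R,P)&=\inf_{\{Q_{XX'}:\ Q_X=Q_{X'}=P,\ I_Q(X;X')\le R\}}\{\Gamma(Q_{XX'},R)+I_Q(X;X')-R\}.
\end{align*}
Denote by $\calQ(R,P)$ the compact set of distributions $Q$ of $(X,X',Y)$ with $Q_X=Q_{X'}=P$ and $I_Q(X;X')\le R$. By the chain rule, $\Egld(R,P)$ is the infimum over $\calQ(R,P)$ of
\begin{equation}\label{F}
F(Q)=D(Q)+I_Q(X';X,Y)-R+[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})]_+.
\end{equation}
We shall work with a simpler quantity, in which $\alpha$ does not appear:
\begin{align}
\Lambda(Q)&=I_Q(X';X,Y)+[g(Q_{XY})-g(Q_{X'Y})]_+,\nonumber\\
E_*(R,P)&=\min_{Q\in\calQ(R,P)}\{D(Q)+[\Lambda(Q)-R]_+\}.\label{star}
\end{align}

\begin{theorem}\label{main}
There are codes $\calC_n$, each with $\lceil e^{nR}\rceil$ codewords of type $P_n$, such that for every DMC $W$ and every continuous $g$,
\[
\liminf_{n\to\infty}\Big[-\frac1n\log\max_mP_{\mathrm{e}|m}(\calC_n)\Big]\ \ge\ E_*(R,P)\ =\ \Egld(R,P).
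\]
\end{theorem}

This contains \cite[Theorem 2]{M15}.

\medskip\noindent
{\it Proof of Theorem \ref{main}.}

\smallskip\noindent
{\it Step 1: the code.} Choose $\bx_0,\ldots,\bx_{M-1}\in\calT(P_n)$ to minimize $\sum_{m<m'}e^{n\hI(\bx_m;\bx_{m'})}$. Replacing $\bx_m$ by any $\bx\in\calT(P_n)$ cannot lower this sum. Since $\hI$ is symmetric, averaging over $\bx$ and using (\ref{size}) and (\ref{sum}) gives
\[
\sum_{m'\ne m}e^{n\hI(\bx_m;\bx_{m'})}
\le\sum_{m'\ne m}\frac{e^{nH(P_n)}}{|\calT(P_n)|}\sum_{\bx\in\calT(P_n)}e^{-n\hH(\bx|\bx_{m'})}
\le M(n+1)^{|\calX|+|\calX|^2}.
\]
Write the right--hand side as $e^{nR_n}$. Then $R_n\to R$, and
\begin{equation}\label{kraft}
\sum_{m'\ne m}e^{n[\hI(\bx_m;\bx_{m'})-R_n]}\le1\quad\text{for every }m.
\end{equation}
In particular, $\hI(\bx_m;\bx_{m'})\le R_n$ whenever $m'\ne m$.

\smallskip\noindent
{\it Step 2: the error probability.} Fix $m$, put $E=E_*(R_n,P_n)$, and split the outputs into two sets. By (\ref{prob}) and (\ref{sum}), the outputs with $D(\hP_{\bx_m\by})\ge E$ have total probability at most $(n+1)^{|\calX||\calY|}e^{-nE}$.

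Now let $D(\hP_{\bx_m\by})<E$ and $m'\ne m$. The joint type $Q$ of $(\bx_m,\bx_{m'},\by)$ lies in $\calQ(R_n,P_n)$, so $E\le D(Q)+[\Lambda(Q)-R_n]_+$. As $D(Q)<E$, the bracket is positive, and hence $E\le D(Q)+\Lambda(Q)-R_n$. Therefore, by (\ref{prob}) and (\ref{pair}),
\begin{align*}
W(\by|\bx_m)\pi(m'|\by)
&\le\exp\{-n[D(Q)+H_Q(Y|X)+\Lambda(Q)-I_Q(X';X,Y)]\}\\
&\le e^{-nE}\cdot e^{n[\hI(\bx_m;\bx_{m'})-R_n]}\cdot e^{-n\hH(\by|\bx_m,\bx_{m'})},
\end{align*}
where we used $I_Q(X';X,Y)=I_Q(X;X')+H_Q(Y|X)-H_Q(Y|X,X')$. Sum over $\by$ by (\ref{sum}), and then over $m'$ by (\ref{kraft}). The two sets of outputs together give
\begin{equation}\label{finite}
P_{\mathrm{e}|m}(\calC_n)\le2(n+1)^{|\calX|^2|\calY|}e^{-nE_*(R_n,P_n)}.
\end{equation}

\smallskip\noindent
{\it Step 3: the limit.} Let $Q_n$ attain $E_*(R_n,P_n)$. Every limit point of $\{Q_n\}$ lies in $\calQ(R,P)$. Since $\Lambda$ is continuous and $D$ is lower semicontinuous, compactness gives $\liminf_nE_*(R_n,P_n)\ge E_*(R,P)$. With (\ref{finite}), this proves the inequality of the theorem.

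\smallskip\noindent
{\it Step 4: the two exponents agree.} Let $Q$ attain $E_*(R,P)$. If $\alpha(R,Q_Y)\le g(Q_{XY})$, then
\[
F(Q)=D(Q)+\Lambda(Q)-R\le E_*(R,P).
\]
Otherwise, keep $Q_{XY}$ and generate $X'$ from $Y$ alone, according to a maximizer in (\ref{alpha}). The resulting distribution $\tilde Q$ satisfies
\[
I_{\tilde Q}(X;X')\le I_{\tilde Q}(X';X,Y)=I_{\tilde Q}(X';Y)\le R,
\]
so it lies in $\calQ(R,P)$. For $\tilde Q$, the last term of (\ref{F}) equals $R-I_{\tilde Q}(X';Y)$, and thus $F(\tilde Q)=D(Q)\le E_*(R,P)$. In both cases $\Egld(R,P)\le E_*(R,P)$, which already establishes Merhav's bound.

For the opposite inequality, take any $Q\in\calQ(R,P)$. Clearly $F(Q)\ge D(Q)+\Lambda(Q)-R$. Also $F(Q)\ge D(Q)$: this is immediate if $I_Q(X';Y)>R$, and otherwise it follows from $\alpha(R,Q_Y)-g(Q_{X'Y})\ge R-I_Q(X';Y)$. Hence $F(Q)\ge D(Q)+[\Lambda(Q)-R]_+$. \hfill$\Box$

\medskip
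We close this section with three comments.

\smallskip\noindent
1. If the penalty $[g(Q_{XY})-g(Q_{X'Y})]_+$ in (\ref{star}) is replaced by the constraint $g(Q_{X'Y})\ge g(Q_{XY})$, one gets the exponent of \cite{CK81} for the deterministic decoder with metric $g$. Merhav's exponent is thus its exact stochastic counterpart.

\smallskip\noindent
2. Drop the constraint $I_Q(X;X')\le R$ from (\ref{star}), and lower $I_Q(X';X,Y)$ to $I_Q(X';Y)$. This gives
\begin{equation}\label{rc}
\Egld(R,P)\ge\min_{\{Q:\ Q_X=Q_{X'}=P\}}\Big\{D(Q)+\big[I_Q(X';Y)+[g(Q_{XY})-g(Q_{X'Y})]_+-R\big]_+\Big\}.
\end{equation}
The right--hand side is the random coding exponent of the GLD \cite[Section 3]{M15}. So the expurgated bound never falls below the random coding bound, as was seen numerically for the Z--channel in \cite{M15}.

\smallskip\noindent
3. When $W$ has zeros, as the Z--channel does, the matched metric $g(Q)=\bE_Q\log W(Y|X)$ takes the value $-\infty$. The proof still applies, with $e^{-\infty}=0$. Only distributions with $D(Q)<\infty$ matter. They form a closed set on which $g(Q_{XY})$ is finite and continuous, while $g$ is upper semicontinuous everywhere. Hence $\Lambda$ is lower semicontinuous on that set and the maximum in (\ref{alpha}) is attained, which is all that Steps 3 and 4 require.

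\section{Source--Channel Coding With Side Information}

We turn to the model of \cite[Section 4]{M15}. A memoryless source $P_{UV}$, with $|\calU|\ge2$, emits $(\bu,\bv)$. Each vector of $\calU^n$ is assigned an independent, uniformly distributed bin among $M=\lceil e^{nR}\rceil$ bins, where $R>0$. Each bin is assigned an independent codeword, uniform on $\calT(P_n)$. The codeword $\bx[\bu]$ of the bin of $\bu$ is sent over $W$. The decoder sees $(\bv,\by)$ and outputs $\bu'$ with probability proportional to
\[
\exp\{n[f(\hP_{\bu'\bv})+g(\hP_{\bx[\bu']\by})]\},
\]
where $f$ and $g$ are continuous and real valued. Let $\bar P_{\mathrm e}$ be the probability that $\bu'\ne\bu$, averaged over the ensemble.

In the minima below, $Q_{UV}$ and $Q_{U'V}$ have a common $V$--marginal, while $Q_{XY}$ and $Q_{X'Y}$ have input marginal $P$ and a common $Y$--marginal. Abbreviate
\begin{gather*}
H'=H_Q(U'|V),\qquad I'=I_Q(X';Y),\\
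\Delta_f=f(Q_{UV})-f(Q_{U'V}),\qquad \Delta=\Delta_f+g(Q_{XY})-g(Q_{X'Y}),
\end{gather*}
and define
\begin{align}
E_{\mathrm s}(R)&=\min\Big\{D(Q_{UV}\|P_{UV})+\big[[\Delta_f]_++R-H'\big]_+\Big\},\label{Es}\\
E_{\mathrm c}(R)&=\min\Big\{D(Q_{UV}\|P_{UV})+D(Q_{XY})+\max\big\{0,\ I'-R,\ [\Delta]_++I'-H'\big\}\Big\}.\label{Ec}
\end{align}
The proof of the next theorem is in the Appendix.

\begin{theorem}\label{jsc}
$\displaystyle\lim_{n\to\infty}\Big[-\frac1n\log\bar P_{\mathrm e}\Big]=\min\{E_{\mathrm s}(R),E_{\mathrm c}(R)\}$.
\end{theorem}

\noindent{\bf Discussion}

\smallskip
The exponent stated in \cite[Theorem 1]{M15} is $\min\{E_2(R),E_5\}$. Here $E_2(R)=E_{\mathrm s}(R)$, and $E_5$ is (\ref{Ec}) without the entry $I'-R$. Since $E_{\mathrm c}(R)\ge E_5$, Theorem \ref{jsc} shows that the stated exponent is always achievable. It is exact when $R\ge\min\{H(P),\log|\calU|\}$, because the extra entry is then inactive.

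In general the extra entry is needed. However many source vectors compete with the true one, they share only $M$ codewords, and when $I'>R$ it is unlikely that any of these has the required joint type with $\by$. The entry is lost in \cite[Appendix A]{M15} in the last equality of the averaging over the channel code, which fails when $I'>R$ and $H'>R+[\Delta]_+$.

\medskip\noindent
{\it Example.} Let $V$ be constant, $U$ binary with entropy $H_0$, $W$ a binary symmetric channel with capacity $C$, and $P$ uniform. Suppose that $0<H_0<R<C<\log2$, and take
\[
f(Q)=-H_Q(U),\qquad g(Q)=\beta I_Q(X;Y),\qquad\beta=\frac{\log2-H_0}{\log2-C}>1.
\]
Choose $Q_U=P_U$, $Q_{XY}=P\times W$, $U'$ uniform and $X'=Y$. Then $\Delta=0$ and $I'=H'$, so $E_5=0$.

The true exponent, however, is positive. The minima (\ref{Es}) and (\ref{Ec}) are attained, and they can vanish only where their divergence terms do. At such points $\Delta_f+R-H'=R-H_0>0$, so $E_{\mathrm s}(R)>0$. Moreover, either $I'>R$, or
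\[
\Delta+I'-H'=\beta C-(\beta-1)I'-H_0\ge\beta(C-R)+R-H_0>0,
\]
so $E_{\mathrm c}(R)>0$. Thus \cite[Theorem 1]{M15} does not hold as an equality for all $f$ and $g$.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Theorem \ref{jsc}.}
Let $\phi(s)=\min\{1,s\}$. If $S=\sum_is_i$ with all $s_i\ge0$, then
\begin{equation}\label{split}
\tfrac12\max_i\phi(s_i)\le\frac{S}{1+S}\le\sum_i\phi(s_i).
\end{equation}
We also need a weighted form of the familiar fact that the truncated union bound is tight for independent events. If $N$ is binomial with parameters $(L,p)$ and $w\ge0$, then
\begin{equation}\label{binom}
\tfrac12\,\phi\big(Lp\,\phi(w)\big)\le\bE\,\phi(wN)\le2\,\phi\big(Lp\,\phi(w)\big).
\end{equation}
To prove this, put $t=\phi(w)$ and note that $\phi(wN)=\phi(tN)$, as $N$ is an integer. For $s\in[0,1]$ and an integer $k\ge0$, we have $\frac12\phi(ks)\le1-(1-s)^k\le\phi(ks)$. Apply this to $(s,k)=(t,N)$ and to $(s,k)=(pt,L)$, and use $\bE(1-t)^N=(1-pt)^L$.

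Below, $\doteq$ means equality up to a factor $e^{o(n)}$, uniformly over types. Condition on $\bu$, $\bv$, the bin of $\bu$, its codeword and $\by$. This fixes the types $Q_{UV}$ and $Q_{XY}$, and leaves the distribution of the other bin assignments and codewords unchanged. The conditional error probability is $\bE\{S/(1+S)\}$, where $S$ is the total decoding weight of the vectors $\bu'\ne\bu$ divided by the weight of $\bu$. We divide these vectors into polynomially many groups. By (\ref{split}), it suffices to find the largest value of $\bE\,\phi(wN)$, where $N$ is the size of a group and $w$ is the relative weight of each member.

Let $L$ be the number of vectors $\bu'\ne\bu$ whose joint type with $\bv$ is $Q_{U'V}$. Types with $L=0$ contribute nothing, and for all others $L\doteq e^{nH'}$. There are two kinds of groups.

\smallskip\noindent
{\it Vectors in the bin of $\bu$, with a given $Q_{U'V}$.} Here $w=e^{-n\Delta_f}$ and $N$ is binomial with parameters $(L,1/M)$. By (\ref{binom}),
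\[
\bE\,\phi(wN)\doteq\phi\big(L\phi(w)/M\big)\doteq\exp\big\{-n\big[[\Delta_f]_++R-H'\big]_+\big\}.
\]

\smallskip\noindent
{\it Vectors in other bins, with given $Q_{U'V}$ and $Q_{X'Y}$.} Here $w=e^{-n\Delta}$. The number $K$ of other bins whose codeword has joint type $Q_{X'Y}$ with $\by$ is binomial with parameters $(M-1,p)$, where $p\doteq e^{-nI'}$. Given the channel code, $N$ is binomial with parameters $(L,K/M)$. Applying (\ref{binom}) first to $N$ and then to $K$, we get
\[
\bE\,\phi(wN)\doteq\bE\,\phi\Big(\frac{L\phi(w)}{M}K\Big)\doteq\phi\Big((M-1)p\,\phi\Big(\frac{L\phi(w)}{M}\Big)\Big).
\]
The exponent of the last expression is
\[
\Big[I'-R+\big[[\Delta]_++R-H'\big]_+\Big]_+=\max\{0,\ I'-R,\ [\Delta]_++I'-H'\}.
\]

The types $Q_{UV}$ and $Q_{XY}$ occur independently, with probabilities $\doteq e^{-nD(Q_{UV}\|P_{UV})}$ and $\doteq e^{-nD(Q_{XY})}$. Hence $-\frac1n\log\bar P_{\mathrm e}$ equals, up to $o(1)$, the smaller of the minima (\ref{Es}) and (\ref{Ec}), taken over types with input marginal $P_n$ and $L\ge1$.

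It remains to pass to the limit. Compactness and lower semicontinuity show that the lower limit is at least $\min\{E_{\mathrm s}(R),E_{\mathrm c}(R)\}$. Conversely, approximate a minimizer by the joint types of vectors $\bu,\bv,\bu',\bx,\bx',\by$ with $\bx,\bx'\in\calT(P_n)$, $P_{UV}(\bu,\bv)>0$ and $W(\by|\bx)>0$. Change one letter of $\bu'$, if necessary, so that $\bu'\ne\bu$ and hence $L\ge1$. The objectives are continuous on the set where the divergences are finite, so the upper limit is at most the same value. \hfill$\Box$

\medskip
In pure channel coding there is one group for each $Q_{X'Y}$, with a binomial $(M-1,p)$ number of members. A single use of (\ref{binom}) then shows that the right--hand side of (\ref{rc}) is the exact random coding exponent for $R>0$.

\end{document}
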